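\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{ABBM}{The Alon--Balogh--Bollob\'as--Morris Theorem}
\newtheorem*{Counting}{Counting Theorem}
\newtheorem*{Packing}{Packing Lemma}
\newtheorem*{Shearer}{Shearer's Lemma}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rmk}{Remark}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\X{\mathcal{X}}
\def\N{\mathbb{N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title[The exceptional set in a hereditary property]{Removing the exceptional set from almost all graphs in a hereditary property}
\author{Claude}
\date{Autonomous unpublished manuscript}

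\begin{abstract}
Let $\P$ be a hereditary property of graphs with colouring number $r$. Alon, Balogh, Bollob\'as and Morris proved that, once $n^{1-\eps}$ vertices have been discarded, almost every $n$-vertex graph in $\P$ splits into $r$ parts of bounded VC-dimension.

We show that no vertex need be discarded, unless $n$ lies in a set of integers of density zero. We find, up to constant factors, how large this set of integers can be, and how many vertices may have to be discarded when $n$ lies in it. At the cost of a bounded number of further vertices, the parts avoid any given finite subfamily of the decomposition family of $\P$. As a consequence we prove a conjecture of Balogh, Bollob\'as and Simonovits on the speed of $\P$, for properties defined by finitely many forbidden induced subgraphs.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The general structure theorem for hereditary properties of graphs leaves a polynomially large set of vertices undescribed. Our aim is to decide when this set is needed, and how large it has to be. We first fix some terminology.

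A property $\P$ of graphs is \emph{hereditary} if it is closed under isomorphism and induced subgraphs, and \emph{monotone} if it is closed under all subgraphs as well. We write $\P_n$ for its members with vertex set $[n]$, and call $n \mapsto |\P_n|$ its \emph{speed}. A statement holds for \emph{almost every} $G \in \P_n$ if the proportion of $\P_n$ for which it fails tends to zero. A graph is \emph{$\M$-free} if it has no induced subgraph in the family $\M$, and $\P$ is \emph{finitely generated} if it consists of the $\M$-free graphs for some finite $\M$. Logarithms are to base $2$, the neighbourhood of a vertex $x$ is $\Gamma(x)$, and $t_r(n)$ is the Tur\'an number.

A set of vertices is \emph{homogeneous} if it is independent (type $0$) or a clique (type $1$). For $v \in \{0,1\}^r$, let $\HH(r,v)$ consist of the graphs which can be partitioned into $r$ homogeneous sets, possibly empty, of types $v_1,\ldots,v_r$.

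\begin{defn}
The \emph{colouring number} $\chi_c(\P)$ is the largest $r$ such that $\HH(r,v) \subset \P$ for some $v \in \{0,1\}^r$.
\end{defn}

The study of typical members of a property goes back to Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}, and for induced subgraphs to Pr\"omel and Steger~\cite{PS}. Alekseev~\cite{Alek} and Bollob\'as and Thomason~\cite{BT1,BT2} showed that $\log |\P_n| = (1 - 1/r + o(1))n^2/2$, where $r = \chi_c(\P)$. The structure behind this formula was found in~\cite{ABBM}. Say that a graph is \emph{$U(k)$-free} if it has no disjoint vertex sets $X$ and $Y$, with $|Y| = k$, such that every subset of $Y$ equals $\Gamma(x) \cap Y$ for some $x \in X$.

\begin{ABBM}
For each hereditary property $\P$ with $\chi_c(\P) = r$ there are $k \in \N$ and $\eps > 0$ such that almost every $G \in \P_n$ has a partition $(A,S_1,\ldots,S_r)$ in which $|A| \le n^{1-\eps}$ and each $G[S_j]$ is $U(k)$-free. Furthermore, $\log |\P_n| \le (1-1/r)n^2/2 + n^{2-\eps}$ for all large $n$.
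\end{ABBM}

Problem~1 of~\cite{ABBM} asks for better bounds on $|A|$ and on $k$. The sharper results known to us all restrict $\P$, and they are phrased in terms of the following notion, which we take from Norin and Yuditsky~\cite{NY1}.

\begin{defn}
Let $\chi_c(\P) = r$. A graph $J$ is \emph{reduced} if, for some $v \in \{0,1\}^{r-1}$, the property $\P$ contains every graph which can be partitioned into a copy of $J$ and a member of $\HH(r-1,v)$. Otherwise $J$ is \emph{dangerous}.
\end{defn}

The dangerous graphs are the induced analogue of the decomposition family of extremal graph theory. For monotone properties with finitely many forbidden subgraphs, Balogh, Bollob\'as and Simonovits~\cite{BBS1,BBS2} proved that $A$ can be taken bounded and the parts reduced. Balogh and Butterfield~\cite{BB} treated a single `critical' forbidden induced subgraph. For an arbitrary forbidden induced subgraph $H$, Reed~\cite{Reed} obtained parts which certify that $H$ is absent, still with $O(n^{1-\eps})$ exceptional vertices.

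The closest earlier work is~\cite{NY1}. A property $\Q$ of colouring number $r$ is called \emph{smooth} if $\log |\Q_n| - \log |\Q_{n-1}| \ge (1 - 1/r - o(1))n$. For a finite family $\M$ of dangerous graphs, let $\P^\M$ consist of the members of $\P$ which split into $r$ parts, each $\M$-free. Norin and Yuditsky proved that almost every graph in $\P$ lies in $\P^\M$, under two hypotheses. The first is that $\P^\M$ is smooth. The second is that $\P$ is \emph{apex-free}, meaning that some subgraph of a star, and the complement of some subgraph of a star, are dangerous. They suggested that the second hypothesis could be dropped if a bounded exceptional set is allowed, and they remarked on the difficulty of verifying the first. Our structure theorems assume neither.

\section{Main Results}\label{resultsec}

From now on $\P$ is a hereditary property with $2 \le r = \chi_c(\P) < \infty$. (When $r = 1$, all members of $\P$ are $U(k)$-free for some $k$, see~\cite{ABBM}.) Our main theorem removes the exceptional set for all but a polynomially small proportion of the values of $n$.

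\begin{thm}\label{main}
There exist $k \in \N$, $\eps > 0$ and a set $Z \subset \N$, with $|Z \cap [N]| = O(N^{1-\eps})$, such that the following holds as $n \to \infty$ outside $Z$. Almost every $G \in \P_n$ has a partition $(S_1,\ldots,S_r)$ in which each $G[S_j]$ is $U(k)$-free.
\end{thm}

We deduce this from a statement which covers every $n$, and which says more about the parts. Fix any $0 < \beta < 1$ such that
\begin{equation}\label{beta}
\log |\P_n| \; \le \; \left( 1 - \frac{1}{r} \right) \frac{n^2}{2} + O\big( n^{1+\beta} \big).
\end{equation}
The Alon--Balogh--Bollob\'as--Morris Theorem provides such a $\beta$.

\begin{thm}\label{structure}
Let $\M$ be a finite family of dangerous graphs. There exist $C \in \N$ and $Z \subset \N$, with $|Z \cap [N]| = O(N^\beta)$, such that almost every $G \in \P_n$ has a partition $(A,S_1,\ldots,S_r)$ in which
\begin{itemize}
\item[$(a)$] $|A| \le C$ if $n \notin Z$, and $|A| \le Cn^\beta$ if $n \in Z$,
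\item[$(b)$] $G[S_j]$ is $\M$-free for each $j \in [r]$.
\end{itemize}
If $\P$ or $\P^\M$ is smooth, then $Z$ may be taken to be empty.
\end{thm}

The last sentence gives the extension suggested in~\cite{NY1}, with a constant depending on $\P$ and $\M$. If $\P$ is finitely generated, then $\M$ can be chosen so that the $\M$-free graphs are exactly the reduced ones. So the conclusion of Balogh, Bollob\'as and Simonovits holds for all such $\P$, at all $n \notin Z$. For general $\P$, let $h_0$ be such that each class $\HH(r+1,v)$ contains a graph outside $\P$ with at most $h_0$ vertices. Then $\M$ can be chosen so that $(b)$ says that the parts are $U(k_0)$-free, where $k_0 = 2^{O(h_0^2)}$ (Lemma~\ref{kzero}).

The set $Z$ cannot be dispensed with. In fact both occurrences of the exponent $\beta$ in Theorem~\ref{structure} give the right order of magnitude.

\begin{thm}\label{sharp}
For every $r \ge 2$ and $0 < \beta < 1$ there exist a monotone property $\P$ of colouring number $r$ satisfying~\eqref{beta}, a constant $\gamma > 0$, and integers $N_1 < N_2 < \cdots$ such that the following holds for every $k \in \N$.

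If $n \to \infty$ through the intervals $[N_i - \gamma N_i^\beta, N_i]$, then almost no $G \in \P_n$ has a partition $(A,S_1,\ldots,S_r)$ in which $|A| \le \gamma n^\beta$ and each $G[S_j]$ is $U(k)$-free.
\end{thm}

In particular, there are monotone properties which are not smooth. We believe that the need for a finiteness assumption in the monotone case was already observed in~\cite{BBS2}; the point of Theorem~\ref{sharp} is that it matches the upper bounds.

Our last result concerns the speed, and has no exceptional values of $n$.

\begin{thm}\label{speed}
Let $\P$ be finitely generated, and let $\R$ be its class of reduced graphs. For every $\eta > 0$ there exists $C$ such that, for all $n \ge r$,
$$2^{t_r(n)} \, \big| \R_{\lfloor n/r \rfloor} \big| \; \le \; |\P_n| \; \le \; 2^{t_r(n) + Cn} \, \big| \R_{\lfloor n/r \rfloor} \big|^{r + \eta}.$$
\end{thm}

Balogh, Bollob\'as and Simonovits conjectured (see~\cite[Conjecture~1]{ABBM}) that there is a hereditary property $\F$ of colouring number $1$ such that, with $f = \log |\F_{n/r}|$,
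$$2^{(1-1/r)\binom{n}{2} + f} \; \le \; |\P_n| \; \le \; 2^{(1-1/r)\binom{n}{2}} \, n^{rf + O(n)}.$$
(The conjecture is printed with $|\F_{n/r}|$ in place of $f$. We read it with the logarithm, which is the analogue of the extremal number in the monotone case.) Theorem~\ref{speed} proves this for finitely generated properties, and saves a factor of order $\log n$ in the term involving $f$. For infinitely many $r$, the `$P_3$-jumbles' of~\cite{NY2} show that the exponent $r$ cannot be lowered.

Section~\ref{toolsec} lists the results we quote, and Section~\ref{sketchsec} outlines the argument. After some preparation in Section~\ref{lemmasec}, we prove Theorems~\ref{main} and~\ref{structure} in Section~\ref{proofsec}, Theorem~\ref{speed} in Section~\ref{speedsec}, and Theorem~\ref{sharp} in Section~\ref{sharpsec}. Section~\ref{qsec} contains two questions.

\section{Tools}\label{toolsec}

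We use the Alon--Balogh--Bollob\'as--Morris Theorem as stated above, together with the following companion result~\cite[Theorem~2]{ABBM}.

\begin{Counting}
For fixed $k$, there are $2^{o(n^2)}$ graphs on $[n]$ which are $U(k)$-free.
\end{Counting}

A family of sets \emph{shatters} $Y$ if every subset of $Y$ is the intersection of $Y$ with a member of the family. We need only a qualitative form of the packing lemma, for which see Haussler~\cite{Haus}.

\begin{Packing}
For all $\alpha > 0$ and $d \in \N$ there exists $c$ with the following property. If $c$ subsets of a set of at most $n$ elements have pairwise symmetric differences of size at least $\alpha n$, then they shatter a set of size $d$.
\end{Packing}

The next inequality is from~\cite{CGFS}.

\begin{Shearer}
Let $\mathcal{A} \subset \{0,1\}^E$, and let $E_1,\ldots,E_K \subset E$ cover each element of $E$ at least $t$ times. If $\mathcal{A}_i$ is the projection of $\mathcal{A}$ onto the coordinates in $E_i$, then $|\mathcal{A}|^t \le \prod_i |\mathcal{A}_i|$.
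\end{Shearer}

It gives the following well-known fact (see~\cite{Alek,BT1}).

\begin{obs}\label{mono}
If $\F$ is hereditary and contains arbitrarily large graphs, then $\log |\F_n| / \binom{n}{2}$ is non-increasing for $n \ge 2$.
\end{obs}

\begin{proof}
Each pair lies in $n-2$ of the $(n-1)$-subsets of $[n]$, so $|\F_n|^{n-2} \le |\F_{n-1}|^n$.
\end{proof}

Since $\P$ contains some $\HH(r,v)$, we have $\log |\P_n| \ge t_r(n) \ge (1-1/r)\binom{n}{2}$. Hence
$$\rho(n) \; := \; \frac{\log |\P_n|}{\binom{n}{2}} - \left( 1 - \frac{1}{r} \right)$$
is non-negative and non-increasing, and $\rho(n) = O(n^{\beta - 1})$ by~\eqref{beta}.

Finally, an \emph{$h$-block} is an ordered $h$-tuple of distinct vertices. Every set of $4^h$ vertices contains a homogeneous $h$-block, by Ramsey's Theorem. Removing such blocks one at a time, and keeping the more common type, we obtain the following.

\begin{obs}\label{blocks}
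Any $x$ vertices of a graph contain at least $(x - 4^h)/2h$ disjoint homogeneous $h$-blocks of the same type.
\end{obs}

\section{Sketch of the proof}\label{sketchsec}

We first refine the partition of~\cite{ABBM} into a partition $(V_1,\ldots,V_r)$ of all the vertices. The edges between the parts look random, and the neighbourhood of each vertex in its own part is close to one of a bounded number of sets.

Suppose that the parts contain disjoint dangerous graphs, covering a set $D$ of $s$ vertices. None of these graphs can be attached freely to the other parts, or we would find a graph outside $\P$. It follows that, for some $\lambda > 0$, the set $D$ can be attached to $G - D$ in at most $2^{O(n) + (1 - 1/r - 3\lambda)sn}$ ways. The term $O(n)$ pays for the bounded list of sets, and is the reason that we need no assumption about apex vertices. Since $G - D \in \P$, such graphs are rare if $s$ is larger than some constant and
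$$|\P_n| \; \ge \; 2^{(1 - 1/r - \lambda)sn} \, |\P_{n-s}|.$$

Deleting a defect and comparing speeds is the strategy of~\cite{NY1}, where this inequality comes from the smoothness hypothesis. Here we observe that it can fail only if $\rho$ falls by at least $\lambda s/n$ between $n-s$ and $n$. As $\rho$ is monotone and small, this cannot happen with $s$ large, and it cannot happen often. The last step is the covering argument familiar from the Hardy--Littlewood maximal inequality.

\section{Some lemmas on patterns}\label{lemmasec}

Lemmas~\ref{ramsey}, \ref{robust} and~\ref{bounded} are variants of lemmas on universal graphs and `bad' sets in~\cite{ABBM}. We give short proofs of the forms we need. The following notion takes the place of regularity.

\begin{defn}
Disjoint vertex sets $V_1,\ldots,V_q$ of a graph are \emph{$(h,\ell)$-rich} if the following holds. Let $I \subset [q]$, and for each $i \in I$ let $\X_i$ be a family of at least $\ell$ disjoint $h$-blocks in $V_i$. For all distinct $i,j \in I$ and all $a,b \in [h]$, prescribe whether the $a$th vertex of a block from $\X_i$ is to be adjacent to the $b$th vertex of a block from $\X_j$. Then one block can be selected from each $\X_i$ so that every prescription is met.
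\end{defn}

\begin{lemma}\label{random}
Let $\ell \ge 2q$, and let $V_1,\ldots,V_q$ be disjoint sets with at most $n$ vertices in total. Join pairs in different sets independently with probability $1/2$. Then the sets fail to be $(h,\ell)$-rich with probability at most
$$2^{q + q^2h^2} \, n^n \exp\big( - 2^{-q^2h^2} \ell^2/4 \big).$$
\end{lemma}

\begin{proof}
Choose a prime $p$ with $\ell/2 \le p \le \lceil \ell \rceil$, so that $p \ge q$. It is enough to consider families of exactly $p$ blocks, indexed by $\mathbb{Z}_p$. There are at most $2^{q+q^2h^2} n^n$ choices for $I$, the prescription and the families.

For $(x,y) \in \mathbb{Z}_p^2$, select block number $x + iy$ from $\X_i$ for each $i \in I$. Two of these $p^2$ selections share at most one block, so they succeed or fail independently. Each succeeds with probability at least $2^{-q^2h^2}$, and the bound follows.
\end{proof}

A \emph{$q$-pattern} is a $q$-partite graph $F$ with specified classes. A graph $G$ \emph{contains} $F$ if some injection $V(F) \to V(G)$ preserves adjacency and non-adjacency between different classes. Nothing is required within a class.

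\begin{lemma}\label{ramsey}
For all $q,h \in \N$ there is a $q$-pattern $F(q,h)$, whose classes have a common size $2^{O(q^2h^2)}$, with the following property. If $G$ contains $F(q,h)$, then for some $v \in \{0,1\}^q$ every member of $\HH(q,v)$ with at most $h$ vertices is an induced subgraph of $G$.
\end{lemma}

\begin{proof}
Let $m = 2^{Kq^2h^2}$, where $K$ is a large absolute constant. Apply Lemma~\ref{random} to $q$ sets of size $m$, with $\ell = m/3h$. The failure probability is less than $1$, so some pattern has $(h,\ell)$-rich classes. Whatever edges $G$ has inside these classes, Observation~\ref{blocks} gives at least $\ell$ disjoint homogeneous $h$-blocks in the $i$th class, all of some type $v_i$. By richness, every arrangement of edges between $q$ such blocks occurs.
\end{proof}

Recall the constant $h_0$ from Section~\ref{resultsec}; it exists because $\chi_c(\P) = r$. By Lemma~\ref{ramsey}, no member of $\P$ contains $F(r+1,h_0)$. We write $m_0$ for the size of the classes of this pattern.

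\begin{lemma}\label{kzero}
There is an integer $k_0 = 2^{O(h_0^2)}$ such that every graph which is not $U(k_0)$-free is dangerous.
\end{lemma}

\begin{proof}
Let $m$ be the class size of $F(2,h_0)$, let $k_0 = 2m$, and let $X$ and $Y$ witness that $J$ is not $U(k_0)$-free. Fix $Y' \subset Y$ of size $m$. Every subset of $Y'$ equals $\Gamma(x) \cap Y'$ for at least $2^m \ge m$ vertices $x \in X$, so $J$ contains $F(2,h_0)$. Let $u \in \{0,1\}^2$ be the vector given by Lemma~\ref{ramsey}.

Given $v \in \{0,1\}^{r-1}$, choose $H \in \HH(r+1,(u,v)) \setminus \P$ with at most $h_0$ vertices. Then $H$ splits into an induced subgraph of $J$ and a member of $\HH(r-1,v)$. Adding vertices to complete the first part to a copy of $J$ leaves us outside $\P$. Hence $J$ is dangerous.
\end{proof}

In a graph with $n$ vertices, say that $x$ and $y$ are \emph{$\alpha$-far on $S$} if $|(\Gamma(x) \triangle \Gamma(y)) \cap S| \ge \alpha n$. We call $\Gamma(x) \cap B$ the \emph{trace} of $x$ on $B$.

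\begin{lemma}\label{robust}
For all $\alpha > 0$ and $t \in \N$ there exist $c = c(\alpha,t)$ and $\delta > 0$ such that the following holds for large $n$. Let $B$ be a set of $c$ vertices of an $n$-vertex graph which are pairwise $\alpha$-far on $S$. Then there is a set $B' \subset B$ of size $t$, every subset of which is the trace on $B'$ of at least $\delta n$ vertices of $S \setminus B$.
\end{lemma}

\begin{proof}
Take $c$ from the Packing Lemma for $\alpha/2$ and $d = 2^t$, and let $\delta = 2^{-c-2}\alpha$. Classify the vertices of $S \setminus B$ by their traces on $B$, and let $S'$ be the union of the classes of size at least $\delta n$. Since $|S \setminus S'| \le \alpha n/4 + c$, the vertices of $B$ are pairwise $(\alpha/2)$-far on $S'$. Their neighbourhoods therefore shatter a set $X \subset S'$ of size $2^t$.

Label the elements of $X$ with the subsets of $[t]$. For each $i \in [t]$, choose $b_i \in B$ whose neighbours in $X$ are exactly those with $i$ in their label. Every subset of $B' = \{b_1,\ldots,b_t\}$ is the trace of a vertex of $X$, and hence of all the vertices in its class.
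\end{proof}

\begin{lemma}\label{bounded}
For every $\alpha > 0$ there exist $c_1$ and $\delta_1 > 0$ such that the following holds for large $n$. If $G \in \P_n$, and $S_1,\ldots,S_r$ are $(m_0,\delta_1 n)$-rich in $G$, then there are no $c_1$ vertices which are pairwise $\alpha$-far on each of $S_1,\ldots,S_r$.
\end{lemma}

\begin{proof}
Set $\tau_r = m_0$ and $\tau_{j-1} = c(\alpha,\tau_j)$ for $j = r,\ldots,1$, and let $c_1 = \tau_0$. Suppose that $B_0$ is a set of $c_1$ such vertices. Applying Lemma~\ref{robust} to $S_1,\ldots,S_r$ in turn gives sets $B_0 \supset B_1 \supset \cdots \supset B_r$ with $|B_j| = \tau_j$. For some $\delta > 0$ independent of $n$, and for each $j$, every subset of $B_r$ is the trace on $B_r$ of at least $\delta n$ vertices of $S_j \setminus B_r$.

Identify $B_r$ with the last class of $F(r+1,h_0)$. In each $S_j \setminus B_r$ we can greedily choose $\lfloor \delta n/m_0 \rfloor$ disjoint $m_0$-blocks, each joined to $B_r$ as the $j$th class of the pattern is joined to the last. If $\delta_1 = \delta/2m_0$, then richness lets us select one block for each $j$ so as to complete the pattern. This is impossible, since $G \in \P$.
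\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{structure}}\label{proofsec}

We begin by fixing the constants. Let $\M$ be a finite family of dangerous graphs. For each $J \in \M$ and $v \in \{0,1\}^{r-1}$, choose a graph $H(J,v) \notin \P$ made up of a copy of $J$ and homogeneous sets of types $v_1,\ldots,v_{r-1}$. Choose $h \in \N$ at least as large as the order of each of these graphs. Adding vertices, we may assume that each of the homogeneous sets has size exactly $h$. Put
$$\delta \; = \; \frac{2^{-h^2}}{10rh} \qquad \text{and} \qquad \lambda \; = \; \frac{\delta}{24h}.$$
Let $0 < \alpha \le \lambda$ be any constant so small that $[n]$ has at most $2^{\lambda n}$ subsets of size at most $\alpha n$. Throughout, $n$ is large.

\begin{defn}
A partition $(V_1,\ldots,V_r)$ of a graph on $[n]$ is \emph{$c$-tidy} if
\begin{itemize}
\item[$(a)$] $\big| |V_i| - n/r \big| \le \alpha n$ for each $i$,
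\item[$(b)$] $V_1,\ldots,V_r$ are $(h,\delta n)$-rich,
\item[$(c)$] there is a list of $c$ subsets of $[n]$ such that, for each $i$ and each $x \in V_i$, the set $\Gamma(x) \cap V_i$ differs from some set on the list in at most $\alpha n$ elements.
\end{itemize}
\end{defn}

\begin{lemma}\label{tidy}
For some constant $c$, almost every $G \in \P_n$ has a $c$-tidy partition.
\end{lemma}

\begin{proof}
Let $c_1$ and $\delta_1$ be given by Lemma~\ref{bounded} for $\alpha/2$. Almost every $G \in \P_n$ has a partition $(A,S_1,\ldots,S_r)$ with $|A| \le n^{1-\eps}$ and each $G[S_j]$ $U(k)$-free. By the Counting Theorem, there are $2^{o(n^2)}$ choices for this partition, the graphs $G[S_j]$ and the edges meeting $A$.

What remains is to decide $\sum_{i<j} |S_i||S_j| \le t_r(n)$ pairs. If some $|S_i|$ differs from $n/r$ by more than $\alpha n/2$, then this sum is at most $t_r(n) - \Omega(n^2)$. By Lemma~\ref{random}, the proportion of decisions for which $S_1,\ldots,S_r$ are not both $(h,\delta n/2)$-rich and $(m_0,\delta_1 n)$-rich is $2^{-\Omega(n^2)}$. As $|\P_n| \ge 2^{t_r(n)}$, we may discard all graphs arising in either way.

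Let $B$ be a maximal set of vertices which are pairwise $(\alpha/2)$-far on each of $S_1,\ldots,S_r$. Then $|B| < c_1$, by Lemma~\ref{bounded}. By maximality, for each $x \in A$ there are $b \in B$ and $j \in [r]$ such that $x$ and $b$ are not $(\alpha/2)$-far on $S_j$. Assign $x$ to one such $j$, and let $V_j$ consist of $S_j$ and the vertices assigned to $j$. Conditions $(a)$ and $(b)$ hold, because $|A| = o(n)$ and at most $|A|$ blocks of a disjoint family meet $A$.

For $(c)$, let $B_j \subset S_j$ be a maximal set of vertices which are pairwise $(\alpha/2)$-far on $S_j$. The neighbourhoods of the vertices of $S_j$ shatter no $2k$-subset of $S_j$. Indeed, suppose they did, and let $Y$ consist of $k$ of its elements. Each subset of $Y$ would be the trace of at least $2^k > k$ vertices of $S_j$, and so of one outside $Y$, whereas $G[S_j]$ is $U(k)$-free. So $|B_j|$ is bounded, by the Packing Lemma. The sets $\Gamma(b) \cap S_j$, for $j \in [r]$ and $b \in B \cup B_j$, form the required list, since $\alpha n/2 + |A| \le \alpha n$.
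\end{proof}

Fix this $c$, and write `tidy' for `$c$-tidy'. Given a graph and a partition $(V_1,\ldots,V_r)$, an \emph{obstacle} is a union of disjoint sets, called its \emph{pieces}, each of which lies in a single $V_i$ and induces a member of $\M$. Each piece has at most $h$ vertices. If $A$ is a maximal obstacle, then every set $V_i \setminus A$ induces an $\M$-free graph. The next lemma is the heart of the proof.

\begin{lemma}\label{attach}
Fix a partition $(V_1,\ldots,V_r)$ of $[n]$, a set $D \subset [n]$ of size $s \le \alpha n$, and a graph $G'$ on $[n] \setminus D$. The number of graphs $G \in \P_n$ with $G - D = G'$, for which the partition is tidy and $D$ is an obstacle, is at most
$$2^{cn + (1 - 1/r - 3\lambda)sn}.$$
\end{lemma}

\begin{proof}
We may assume that the partition satisfies $(a)$, so that $|V_j \setminus D| \ge n/2r$ for each $j$. By Observation~\ref{blocks}, we can fix a family $\X_j$ of at least $n/5rh$ disjoint homogeneous $h$-blocks of $G'$ in $V_j \setminus D$, all of the same type $w_j$. These families do not depend on $G$.

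There are at most $2^{cn}$ choices for the list in $(c)$, at most $n^s$ for the division of $D$ into pieces, and at most $2^{\alpha sn/2}$ for the edges inside $D$. Given the list, there are at most $c\,2^{\lambda n}$ choices for the neighbourhood of each vertex of $D$ in its own part.

Now let $T \subset V_i$ be a piece, and consider the edges between $T$ and $[n] \setminus (V_i \cup D)$. The \emph{profile} of a block is the sequence of traces of its vertices on $T$. There are $2^{h|T|} \le 2^{h^2}$ possible profiles.

\medskip
\noindent\underline{Claim}: For some $j \ne i$, some profile is taken by fewer than $\delta n$ blocks of $\X_j$.

\begin{proof}[Proof of claim]
Suppose not. Let $G[T]$ be a copy of $J \in \M$, and let $v = (w_j)_{j \ne i}$. For each $j \ne i$, at least $\delta n$ blocks of $\X_j$ are joined to $T$ as the corresponding homogeneous set of $H(J,v)$ is joined to $J$. By $(b)$, we can select one of these blocks for each $j \ne i$ so that the edges between the blocks also agree with $H(J,v)$. Then $H(J,v)$ is an induced subgraph of $G \in \P$, a contradiction.
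\end{proof}

If these edges were chosen uniformly at random, then the number of blocks of $\X_j$ with a given profile would be binomial, with mean at least $2^{-h^2} n/5rh = 2\delta n$. By Chernoff's inequality, the conclusion of the claim would hold with probability at most
$$r \, 2^{h^2} e^{-\delta n/4} \; \le \; 2^{-\delta n/4} \; \le \; 2^{-6\lambda |T| n}.$$
So there are at most $2^{(1 - 1/r + \alpha - 6\lambda)|T|n}$ choices for these edges.

Multiplying over all pieces, the logarithm of the total number of choices is at most
$$cn + s \log (cn) + \left( 1 - \frac{1}{r} + \frac{3\alpha}{2} - 5\lambda \right) sn.$$
Since $\alpha \le \lambda$ and $n$ is large, the lemma follows.
\end{proof}

We measure the irregularity of the speed just below $n$ by
$$a(n) \; := \; \max\big\{ 0 \le s \le n/2 \,:\, \rho(n-s) - \rho(n) \ge \lambda s/n \big\},$$
for $n \ge 4$. The maximum exists, since $s = 0$ qualifies.

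\begin{lemma}\label{cover}
We have $a(n) \le n\rho(\lceil n/2 \rceil)/\lambda = O(n^\beta)$. The set $Z = \{n : a(n) \ge 1\}$ satisfies $|Z \cap [N]| = O(N^\beta)$.
\end{lemma}

\begin{proof}
The first statement holds because $\rho$ is non-negative and non-increasing. For the second, let $N \ge 8$, and cover $Z \cap (N/2,N]$ from the top down. That is, let $n_i$ be the largest element not yet covered, put $s_i = a(n_i)$, and use the interval $(n_i - s_i, n_i]$. These intervals are disjoint, and $n_i - s_i > N/4$. Hence
$$\frac{\lambda}{N} \, \big| Z \cap (N/2,N] \big| \; \le \; \sum_i \frac{\lambda s_i}{n_i} \; \le \; \sum_i \big( \rho(n_i - s_i) - \rho(n_i) \big) \; \le \; \rho\big( \lceil N/4 \rceil \big).$$
So $|Z \cap (N/2,N]| = O(N^\beta)$, and we sum over dyadic intervals.
\end{proof}

\begin{lemma}\label{obstacle}
There is a constant $C_1$ such that, for almost every $G \in \P_n$, every obstacle in every tidy partition of $G$ has at most $a(n) + C_1$ vertices.
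\end{lemma}

\begin{proof}
Let $C_1 = \lceil (c + \log(2r) + 1)/2\lambda \rceil$. From a larger obstacle we can remove pieces until its size $s$ satisfies $a(n) + C_1 < s \le a(n) + C_1 + h$. Note that $s = o(n)$, by Lemma~\ref{cover}. As $s > a(n)$, we have $\rho(n-s) < \rho(n) + \lambda s/n$. Using also $\binom{n}{2} - \binom{n-s}{2} \ge sn - s^2$, we obtain
\begin{align*}
\log |\P_{n-s}| & \; \le \; \left( 1 - \frac{1}{r} + \rho(n) \right) \binom{n-s}{2} + \frac{\lambda sn}{2} \\
& \; \le \; \log |\P_n| - \left( 1 - \frac{1}{r} \right) sn + s^2 + \frac{\lambda sn}{2},
\end{align*}
and therefore
\begin{equation}\label{step}
|\P_{n-s}| \; \le \; 2^{-(1 - 1/r - \lambda)sn} \, |\P_n|.
\end{equation}
There are at most $(2r)^n$ choices for the partition and the obstacle $D$, and at most $|\P_{n-s}|$ for $G - D$. By Lemma~\ref{attach} and~\eqref{step}, the number of graphs with an obstacle of size $s$ in a tidy partition is at most
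\begin{equation}\label{total}
(2r)^n \, 2^{cn - 2\lambda sn} \, |\P_n| \; \le \; 2^{-n} |\P_n|.
\end{equation}
Only $h$ values of $s$ need be considered, so the lemma follows.
\end{proof}

The two structure theorems are now quickly deduced.

\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemmas~\ref{tidy} and~\ref{obstacle}, almost every $G \in \P_n$ has a tidy partition $(V_1,\ldots,V_r)$ with a maximal obstacle $A$ of size at most $a(n) + C_1$. Put $S_j = V_j \setminus A$. Then $(b)$ holds by maximality, while $(a)$ and the bound on $Z$ follow from Lemma~\ref{cover}.

Suppose now that $\Q \in \{\P,\P^\M\}$ is smooth, and let $s = |A| = o(n)$. In either case $G - A \in \Q$. Applying smoothness $s$ times gives
$$|\Q_{n-s}| \; \le \; 2^{-(1 - 1/r - \lambda/2)s(n-s)} \, |\Q_n| \; \le \; 2^{-(1 - 1/r - \lambda)sn} \, |\P_n|.$$
With this in place of~\eqref{step}, the bound~\eqref{total} holds for the number of graphs with $|A| = s$, for each such $s > C_1$. So $|A| \le C_1$ for almost every $G$, whether or not $n \in Z$.
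\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\M$ consist of the graphs on $k_0 + 2^{k_0}$ vertices which are not $U(k_0)$-free. They are dangerous by Lemma~\ref{kzero}, and a graph is $\M$-free exactly when it is $U(k_0)$-free. Apply Theorem~\ref{structure}, and let $\eps = 1 - \beta$ and $k = k_0 + C$. For $n \notin Z$ we have $|A| \le C$, and it suffices to show that $G[S_1 \cup A]$ is $U(k)$-free.

Suppose that $X$ and $Y$ witness otherwise, and choose $Y' \subset Y \setminus A$ of size $k_0$. Each subset of $Y'$ is the trace of at least $2^C > C$ vertices of $X$, one of which lies outside $A$. This contradicts the fact that $G[S_1]$ is $U(k_0)$-free.
\end{proof}

\section{A sharper bound on the speed}\label{speedsec}

We first bound the speed of an arbitrary hereditary property in terms of the speed of its parts. We keep the notation of Section~\ref{proofsec}, where $\alpha$ could be taken as small as we wished.

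\begin{lemma}\label{upper}
Let $\F$ be the class of $\M$-free graphs. Then
$$|\P_n| \; \le \; 2^{t_r(n) + O(n)} \max_{m \le (1/r + \alpha)n} |\F_m|^r.$$
\end{lemma}

\begin{proof}
At least half of the graphs in $\P_n$ have a tidy partition with a maximal obstacle $D$ of size $s \le \alpha n$. There are at most $(2r)^n$ choices for the partition and $D$. Given these, there are at most $2^{t_r(n-s)} \max_m |\F_m|^r$ choices for $G - D$. Now apply Lemma~\ref{attach}, noting that
$$t_r(n-s) + \left( 1 - \frac{1}{r} - 3\lambda \right) sn \; \le \; \left( 1 - \frac{1}{r} \right) \frac{n^2}{2} + \frac{s^2}{2} - 3\lambda sn \; \le \; t_r(n) + O(1). \qedhere$$
\end{proof}

To remove the maximum, we show that the logarithm of the speed of a finitely generated class of $U(k)$-free graphs is almost monotone. The bound on alternations in the proof is the standard one for indiscernible sequences in model theory.

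\begin{lemma}\label{almost}
Let $\R$ be a finitely generated property which contains arbitrarily large graphs, and whose members are all $U(k)$-free. For fixed $\eta > 0$, all large $x$ and all $m \le (1+\eta)x$,
$$\log |\R_m| \; \le \; (1+\eta)^4 \log |\R_x| + O(x).$$
\end{lemma}

\begin{proof}
Let $\R'$ consist of the graphs which are induced subgraphs of arbitrarily large members of $\R$. A graph has finitely many one-vertex extensions, so each member of $\R'$ has such an extension in $\R'$. Hence $|\R'_m|$ is non-decreasing.

\medskip
\noindent\underline{Claim}: $\log |\R_m| \le (1+\eta) \log |\R'_m| + O(m)$.

\begin{proof}[Proof of claim]
Let $\R$ be defined by forbidden graphs with at most $g$ vertices, where $g \ge 2$. Choose $K > 4k$ with $K/(K-4k) \le 1 + \eta$, and let $L$ be a large constant. We may assume that $m \ge L$.

Let $G \in \R_m$. As $G$ is $U(k)$-free, we can colour each increasing $k$-tuple in $[L]$ with a vector in $\{0,1\}^k$ which is not the adjacency vector to that tuple of any vertex outside $[L]$. By Ramsey's Theorem, there is a homogeneous set $z_1 < \cdots < z_{Kg}$ in $[L]$, all of whose $k$-tuples receive the same colour $\sigma$. Split this sequence into consecutive intervals $T_1,\ldots,T_K$ of length $g$.

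For $u \notin [L]$, the $0$--$1$ sequence recording the adjacency of $u$ to $z_1,\ldots,z_{Kg}$ does not have $\sigma$ as a subsequence. It therefore changes value fewer than $2k$ times. Let $Y_i$ be the set of vertices outside $[L]$ which are adjacent to all of $T_i$ or to none of it. Each vertex outside $[L]$ misses fewer than $2k$ of the sets $Y_i$, so each pair of such vertices lies in at least $K - 4k$ of them.

In $G[Y_i \cup T_i]$, the set $T_i$ is homogeneous and its vertices have the same neighbours in $Y_i$. Enlarging $T_i$ by further such vertices creates no new induced subgraph of order at most $g$. Thus $G[Y_i] \in \R'$.

There are at most $2^{(K+L)m}$ choices for the sets $Y_i$ and the edges meeting $[L]$. Given these, Shearer's Lemma bounds the number of choices for $G - [L]$ by
$$\prod_{i=1}^K \big| \R'_{|Y_i|} \big|^{1/(K-4k)} \; \le \; |\R'_m|^{1+\eta},$$
which proves the claim.
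\end{proof}

Finally, let $y = \lfloor (1+\eta)x \rfloor$. By Observation~\ref{mono}, for large $x$ we have
$$\log |\R'_m| \; \le \; \log |\R'_y| \; \le \; \log |\R_y| \; \le \; (1+\eta)^3 \log |\R_x|,$$
and the lemma follows from the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{speed}]
For the lower bound, fix an equipartition of $[n]$ into $r$ parts, the first of size $\lfloor n/r \rfloor$. Place any reduced graph $J$ on the first part, and homogeneous graphs of the types which show that $J$ is reduced on the others. All $2^{t_r(n)}$ choices of edges between the parts give members of $\P$.

For the upper bound, let $\P$ be defined by forbidden graphs with at most $g$ vertices. A graph $J$ is dangerous if and only if, for each $v \in \{0,1\}^{r-1}$, some forbidden graph splits into an induced subgraph of $J$ and a member of $\HH(r-1,v)$. So $\R$ is the class of $\M$-free graphs, where $\M$ consists of the dangerous graphs with at most $2^{r-1}g$ vertices. By Lemma~\ref{kzero}, the members of $\R$ are $U(k_0)$-free. Choose $\eta' > 0$ with $r(1+\eta')^4 \le r + \eta$. Now apply Lemma~\ref{upper} with $\alpha < \eta'/2r$, and then Lemma~\ref{almost} with $\eta'$ and $x = \lfloor n/r \rfloor$. Small values of $n$ are absorbed by the constant $C$.
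\end{proof}

\begin{rmk}
By Lemma~\ref{upper}, the bound~\eqref{beta} holds whenever there are $2^{O(n^{1+\beta})}$ graphs on $[n]$ which are $\M$-free. If there are only $n^{O(n)}$, then $\rho(n) = O(\log n/n)$, and Lemmas~\ref{cover} and~\ref{obstacle} give $|A| = O(\log n)$ for every $n$.
\end{rmk}

\section{A property which needs its exceptional set}\label{sharpsec}

In this section we prove Theorem~\ref{sharp}. We take the subgraphs of a sparse sequence of host graphs. Each host has a large component with unusually many edges, and a small component which is robustly not $r$-colourable. When $n$ is close to the order of a host, the extra edges outweigh the cost of using the small component.

Fix $r \ge 2$ and $0 < \beta < 1$, and put $\theta = 1 - \beta$ and $K = \lceil 4/\theta \rceil$.

\begin{lemma}\label{sparse}
For every large $m$ there is a graph with $m$ vertices and at least $m^{1+\beta}/4$ edges in which
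\begin{itemize}
\item[$(a)$] any $x$ vertices, where $1 \le x \le m^{\theta/2}$, span fewer than $Kx$ edges,
\item[$(b)$] any $x$ vertices span at most $K(x^{1+\beta} + x\log m)$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
The random graph $G(m,p)$ with $p = m^{-\theta}$ has enough edges with high probability. The number of edges in a given $x$-set is binomial, with mean $\mu \le px^2/2 \le x^{1+\beta}/2$, and so it is at least $y$ with probability at most $(e\mu/y)^y$. For the value of $y$ in $(a)$, this is at most $(px)^{Kx} \le m^{-2x}$. For the value in $(b)$, it is at most $2^{-y} \le m^{-2x}$. Since $\sum_{x \ge 1} m^x m^{-2x} = o(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose large integers $m_1 < m_2 < \cdots$ with $m_{i+1}^{\theta/2} \ge (r+1)m_i$, and let $L_i$ be the graph on $m_i$ vertices given by Lemma~\ref{sparse}. Let $W$ be the join of $C_5$ and $K_{r-2}$. It has $r+3$ vertices, contains no $K_{r+1}$, and is not $r$-colourable. Put
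$$b_i \; = \; \left\lfloor \frac{m_i^\beta}{8(r+1)(r+3)} \right\rfloor \qquad \text{and} \qquad N_i \; = \; rm_i + (r+3)b_i \; \le \; (r+1)m_i.$$
The host $G_i$ has $N_i$ vertices and two components. The \emph{large} one is the join of $L_i$ and $r-1$ independent sets of size $m_i$. The \emph{small} one is the blow-up of $W$ with independent classes of size $b_i$. Let $\P$ consist of all graphs isomorphic to a subgraph of some $G_i$.

\medskip
\noindent\underline{Claim 1}: $\chi_c(\P) = r$.

\begin{proof}[Proof of claim]
Every $r$-colourable graph lies in $\P$. As $\P$ is monotone, it is enough to show that the complete $(r+1)$-partite graph with classes of size $2K$ does not. The small components contain no $K_{r+1}$. In a large component, each of the $r-1$ independent sets could meet only one class, so two classes would lie inside $L_i$. This contradicts Lemma~\ref{sparse}$(a)$ with $x = 4K$.
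\end{proof}

\noindent\underline{Claim 2}: $\P$ satisfies~\eqref{beta}. Moreover, at most $2^{t_r(n) + O(n \log n)}$ graphs on $[n]$ embed in hosts $G_j$ with $m_j^{\theta/2} \ge n$.

\begin{proof}[Proof of claim]
Given an embedding in $G_j$, record for each vertex whether it lies in $L_j$, in one of the independent sets, or in one of the classes of $W$, and in which. There are at most $(2r+3)^n$ possible records. The edges not inside $L_j$ lie in a $K_{r+1}$-free graph determined by the record, so there are at most $2^{t_r(n)}$ choices for them.

If $m_j^{\theta/2} \ge n$, then fewer than $Kn$ edges lie inside $L_j$. This gives $n^{O(n)}$ choices for these edges, over all such $j$ together. At most one $j$ satisfies $m_j^{\theta/2} < n \le N_j$, and for it $\log m_j = O(\log n)$. By Lemma~\ref{sparse}$(b)$, this $j$ gives at most $m_j^n \, 2^{K(n^{1+\beta} + n \log m_j)} = 2^{O(n^{1+\beta})}$ choices.
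\end{proof}

Now write $m = m_i$ and $b = b_i$, let $N_i - b/4 \le n \le N_i$, and let $i \to \infty$. Consider the spanning subgraphs of a fixed $n$-vertex subgraph of $G_i$ which includes the whole large component. Since $t_r(n) - t_r(rm) \le (n - rm)n \le m^{1+\beta}/8$, they show that
$$\log |\P_n| \; \ge \; t_r(rm) + \frac{m^{1+\beta}}{4} \; \ge \; t_r(n) + \frac{m^{1+\beta}}{8}.$$
The hosts before $G_i$ have fewer than $n$ vertices, and the later ones contribute $o(|\P_n|)$ graphs, by Claim~2. So almost every $G \in \P_n$ embeds in $G_i$.

An embedding determines the set $X \subset [n]$ sent to the small component, and a map $\psi \colon X \to V(W)$ whose classes have sizes between $3b/4$ and $b$. There are $n^{O(b)}$ pairs $(X,\psi)$. Let $\G(X,\psi) \subset \P_n$ be the set of graphs having an embedding with this pair. In a uniformly random member of $\G(X,\psi)$, the pairs of vertices in adjacent classes of $\psi$ are edges independently with probability $1/2$.

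Suppose that $G \in \G(X,\psi)$ has a partition $(A,S_1,\ldots,S_r)$ with $|A| \le b/4$ and each $G[S_j]$ $U(k)$-free. Every class of $\psi$ has at least $y = \lceil b/2r \rceil$ vertices in a single $S_j$. As $W$ is not $r$-colourable, two adjacent classes contain $y$-sets $Y$ and $Y'$ lying in the same $S_j$. Thus $G[Y \cup Y']$ is $U(k)$-free. There are $2^{O(b)}$ choices for $Y$ and $Y'$. For each choice, this event has probability at most $2^{o(y^2) - y^2}$, by the Counting Theorem.

Hence at most $n^{O(b)} \, 2^{-\Omega(b^2)} |\P_n|$ graphs embed in $G_i$ and have such a partition. This is $o(|\P_n|)$, since $b = \Theta(n^\beta)$. The theorem follows, with any $\gamma > 0$ such that $\gamma N_i^\beta \le b_i/4$ for all $i$.
\end{proof}

\section{Questions}\label{qsec}

Theorem~\ref{sharp} shows that $Z$ is needed for general hereditary properties. Its proof, however, uses an infinite sequence of unrelated hosts, and we have not been able to decide what happens when finitely many graphs are forbidden.

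\begin{qu}
If $\P$ is finitely generated, can $Z$ be taken to be empty in Theorems~\ref{main} and~\ref{structure}?
\end{qu}

By Lemma~\ref{obstacle}, it would be enough to show that $a(n)$ is bounded.

Theorem~\ref{speed} determines $\log |\P_n| - t_r(n)$ to within a factor of $r + o(1)$ whenever $\log |\R_n|$ grows faster than linearly. It is natural to ask for the constant.

\begin{qu}
Let $\P$ be finitely generated, with $\log |\R_n|/n \to \infty$. Does the ratio
$$\frac{\log |\P_n| - t_r(n)}{\log |\R_{\lfloor n/r \rfloor}|}$$
converge, and if so, which limits in $[1,r]$ can occur?
\end{qu}

\begin{thebibliography}{99}

\bibitem{Alek} V.~E.~Alekseev, On the entropy values of hereditary classes of graphs, \emph{Discrete Math. Appl.} \textbf{3} (1993), 191--199.

\bibitem{ABBM} N.~Alon, J.~Balogh, B.~Bollob\'as and R.~Morris, The structure of almost all graphs in a hereditary property, \emph{J. Combin. Theory Ser. B} \textbf{101} (2011), 85--110; arXiv:0905.1942.

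\bibitem{BBS1} J.~Balogh, B.~Bollob\'as and M.~Simonovits, The number of graphs without forbidden subgraphs, \emph{J. Combin. Theory Ser. B} \textbf{91} (2004), 1--24.

\bibitem{BBS2} J.~Balogh, B.~Bollob\'as and M.~Simonovits, The typical structure of graphs without given excluded subgraphs, \emph{Random Structures Algorithms} \textbf{34} (2009), 305--318.

\bibitem{BB} J.~Balogh and J.~Butterfield, Excluding induced subgraphs: critical graphs, \emph{Random Structures Algorithms} \textbf{38} (2011), 100--120.

\bibitem{BT1} B.~Bollob\'as and A.~Thomason, Projections of bodies and hereditary properties of hypergraphs, \emph{Bull. London Math. Soc.} \textbf{27} (1995), 417--424.

\bibitem{BT2} B.~Bollob\'as and A.~Thomason, Hereditary and monotone properties of graphs, in \emph{The Mathematics of Paul Erd\H{o}s II}, Springer, 1997, 70--78.

\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} \textbf{43} (1986), 23--37.

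\bibitem{EKR} P.~Erd\H{o}s, D.~J.~Kleitman and B.~L.~Rothschild, Asymptotic enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie}, Vol.~II, Accad. Naz. Lincei, 1976, 19--27.

\bibitem{Haus} D.~Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} \textbf{69} (1995), 217--232.

\bibitem{NY1} S.~Norin and Y.~Yuditsky, Typical structure of hereditary graph families. I. Apex-free families, arXiv:2007.00686.

\bibitem{NY2} S.~Norin and Y.~Yuditsky, Typical structure of hereditary graph families. II. Exotic examples, arXiv:2007.00688.

\bibitem{PS} H.~J.~Pr\"omel and A.~Steger, Excluding induced subgraphs: quadrilaterals, \emph{Random Structures Algorithms} \textbf{2} (1991), 55--71.

\bibitem{Reed} B.~Reed, The global structure of a typical graph without $H$ as an induced subgraph when $H$ is a cycle, arXiv:2506.03544.

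\end{thebibliography}

\end{document}
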